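\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}

\title{A direct approach to construction of the Glauber dynamics in continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Finkelshtein, Kondratiev,
Kutoviy and Zhizhina that the Glauber dynamics in continuum defines a
strongly continuous contraction semigroup on quasi-observables. The
proof consists of one integral estimate and a telescoping sum, which
verify the hypotheses of the Lumer--Phillips theorem. Only one of the
two original restrictions on the activity is needed, and we show that
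this one is also necessary.
\end{abstract}

\section{Introduction}

The Glauber dynamics in continuum is a birth-and-death evolution of
infinite particle configurations in $\R^d$, determined by a pair
potential $\phi$ and an activity $z$. Away from equilibrium it is
usually studied through the hierarchy for its correlation functions,
see \cite{KKZ,KKM}. This hierarchy is dual to a linear equation with an
operator $\hat L$ in a weighted $L^1$-space $\Lc_C$, where $C$ is the
constant in the Ruelle bound. The basic problem is to show that
$\hat L$ generates a semigroup.

For $\phi\geq0$ with $C_\phi=\int(1-e^{-\phi})\,dx<\infty$,
Finkelshtein, Kondratiev, Kutoviy and Zhizhina
\cite[Theorem~3.8]{FKKZ} proved that the closure of
$(\hat L,\Lc_{2C})$ generates a contraction semigroup on $\Lc_C$ if
\begin{equation}\label{old}
z\leq\min\bigl\{Ce^{-CC_\phi};\ 2Ce^{-2CC_\phi}\bigr\}.
\end{equation}
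They discretize time, show that the one-step operators are contractions
in both $\Lc_C$ and $\Lc_{2C}$, and estimate the discretization error.
This method is developed further in \cite{FKKcorr,FKKsurvey}.

A second approach treats the birth part of $\hat L$ as a perturbation
of the death part. In \cite{FKK} it gives a holomorphic semigroup when
$z<\frac12Ce^{-CC_\phi}$. The closest result to ours that we know is
due to Friesen and Kutoviy \cite[Section~3.1]{FK}. For the present
model it gives a holomorphic contraction semigroup when
$z<Ce^{-CC_\phi}$. Their proof builds a dominating positive semigroup
by a theorem of Thieme and Voigt \cite{TV} and then applies results of
Arendt and Rhandi \cite{AR}. Both \cite{FKK} and \cite{FK} allow
general rates, but they exclude the value $z=Ce^{-CC_\phi}$, which
\eqref{old} admits whenever $CC_\phi\leq\ln2$.

In this paper we prove the generation theorem under the single
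condition $z\leq Ce^{-CC_\phi}$, with no separate treatment of the case
of equality. We need no discretization, no auxiliary semigroup and no
perturbation theorem. The only result quoted in the proof is the
Lumer--Phillips theorem. Its range condition follows from the
inequality
\[
\|QF\|_C+\|NQF\|_C\leq\|NF\|_C ,
\]
where $N$ is the number of points and $Q$ is the birth part of
$\hat L$ composed with a resolvent of the death part. This inequality
telescopes and forces $Q^nF\to0$.

Two ideas are borrowed from the theory of positive semigroups. The
series in powers of $Q$, and the role of the property $Q^nF\to0$, go
back to Kato \cite{Kato}, see also \cite{BA}. The use of a moment bound
in a second norm to identify the generator with the closure is that of
Thieme and Voigt \cite[Theorem~2.7]{TV}. Our point is that for the
Glauber dynamics the first moment suffices, and that the argument can
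be run directly on $\hat L$, although its birth part is not positive.

\section{Description of model}

\subsection{General facts and notations}

Let $\Gamma_0$ be the space of finite subsets of $\R^d$, $d\geq1$, and
let $|\eta|$ be the cardinality of $\eta\in\Gamma_0$. We write
$\xi\cup x$ for $\xi\cup\{x\}$. The Lebesgue--Poisson measure $\lambda$
on $\Gamma_0$ is given by
\[
\int_{\Gamma_0}H\,d\lambda=H(\emptyset)+\sum_{n=1}^\infty\frac1{n!}
\int_{(\R^d)^n}H(\{x_1,\dots,x_n\})\,dx_1\dots dx_n .
\]
For a function $f$ on $\R^d$ put $e_\lambda(f,\eta):=\prod_{y\in\eta}f(y)$,
the empty product being $1$. For non-negative measurable $H$, and for
$f\geq0$ with $c:=\int f\,dx<\infty$, we have the standard identities
\begin{gather}
\int_{\Gamma_0}\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,\lambda(d\eta)
=\int_{\Gamma_0}\int_{\Gamma_0}H(\xi,\zeta)\,\lambda(d\zeta)\,\lambda(d\xi),
\label{split}\\
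\int_{\Gamma_0}\int_{\R^d}H(\xi\cup x)\,dx\,\lambda(d\xi)
=\int_{\Gamma_0}|\eta|\,H(\eta)\,\lambda(d\eta),\label{add}\\
\int_{\Gamma_0}(a+b|\zeta|)\,e_\lambda(f,\zeta)\,\lambda(d\zeta)
=(a+bc)\,e^{c},\qquad a,b\geq0.\label{mean}
\end{gather}
They follow from the definition of $\lambda$, Tonelli's theorem and,
respectively, the equalities
$\frac1{n!}\binom nk=\frac1{k!\,(n-k)!}$,
$\frac1{n!}=\frac{n+1}{(n+1)!}$ and
$\sum_n(a+bn)\frac{c^n}{n!}=(a+bc)e^c$.

For $s>0$ and a measurable $G:\Gamma_0\to\R$ set
\[
\|G\|_s:=\int_{\Gamma_0}|G(\eta)|\,s^{|\eta|}\,\lambda(d\eta)\in[0;\infty],
\]
and let $\Lc_s$ be the Banach space of (classes of) functions with
$\|G\|_s<\infty$. Denote by $N$ the multiplication by $|\eta|$. Then
\begin{equation}\label{N}
\|(a+N)G\|_s=a\|G\|_s+\|NG\|_s\quad(a\geq0),\qquad
\|NG\|_s\leq\|G\|_{2s},
\end{equation}
the latter because $n\leq2^n$. Truncation in $|\eta|$ shows that
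$\Lc_{2s}$ is dense in $\Lc_s$.

\subsection{Glauber dynamics in continuum}

Fix $z>0$, $C>0$ and an even measurable function
$\phi:\R^d\to[0;\infty)$ with
\[
C_\phi:=\int_{\R^d}\bigl(1-e^{-\phi(x)}\bigr)\,dx<\infty,
\]
and put $E^\phi(x,\gamma):=\sum_{y\in\gamma}\phi(x-y)$. In the Glauber
dynamics each point of a locally finite configuration $\gamma$ dies at
rate $1$, and new points are born with intensity
$ze^{-E^\phi(x,\gamma)}dx$. Conjugating the Markov generator by the
transform $(KG)(\gamma)=\sum_\eta G(\eta)$, where $\eta$ runs over the
finite subsets of $\gamma$, one obtains (see \cite{KKZ,FKKZ}) the
operator
\begin{equation}\label{Lhat}
\hat L:=-N+L_1,
\end{equation}
where
\begin{equation}\label{L1}
(L_1G)(\eta):=z\sum_{\xi\subset\eta}\int_{\R^d}e^{-E^\phi(x,\xi)}\,
G(\xi\cup x)\,e_\lambda\bigl(e^{-\phi(x-\cdot)}-1,\eta\setminus\xi\bigr)\,dx .
\end{equation}
We take \eqref{Lhat} and \eqref{L1} as the definition of $\hat L$.

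\section{Construction and properties of the semigroup}

\subsection{Estimate of the birth part}

The first bound below already appears in the proof of
\cite[Proposition~3.1]{FKKZ}. The same computation gives the second.

\begin{proposition}\label{prop-est}
Let $s>0$ and $q_s:=ze^{sC_\phi}/s$. If $\|NG\|_s<\infty$, then the
integrals in \eqref{L1} converge absolutely for $\lambda$-a.a.\ $\eta$,
and
\begin{align}
\|L_1G\|_s&\leq q_s\|NG\|_s,\label{est0}\\
\|(1+N)L_1G\|_s&\leq q_s\|N(sC_\phi+N)G\|_s.\label{est1}
\end{align}
\end{proposition}

\begin{proof}
The function $f_x:=1-e^{-\phi(x-\cdot)}$ is non-negative and has
integral $C_\phi$. Let $b\in\{0,1\}$. We take absolute values inside
\eqref{L1}, use $e^{-E^\phi}\leq1$, and apply \eqref{split},
\eqref{mean} and \eqref{add} in this order:
\begin{align*}
&\|(1+bN)L_1G\|_s\\
&\quad\leq z\int_{\Gamma_0}\int_{\R^d}|G(\xi\cup x)|\,s^{|\xi|}
\int_{\Gamma_0}\bigl(1+b|\xi|+b|\zeta|\bigr)\,e_\lambda(sf_x,\zeta)\,
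\lambda(d\zeta)\,dx\,\lambda(d\xi)\\
&\quad=ze^{sC_\phi}\int_{\Gamma_0}\int_{\R^d}|G(\xi\cup x)|\,s^{|\xi|}
\bigl(1+b|\xi|+bsC_\phi\bigr)\,dx\,\lambda(d\xi)\\
&\quad=q_s\int_{\Gamma_0}|\eta|\,\bigl(1-b+b|\eta|+bsC_\phi\bigr)\,
|G(\eta)|\,s^{|\eta|}\,\lambda(d\eta).
\end{align*}
The case $b=0$ gives the absolute convergence and \eqref{est0}. The
case $b=1$ gives \eqref{est1}.
\end{proof}

By \eqref{N} and \eqref{est0}, $(\hat L,\Lc_{2C})$ is a densely defined
operator in $\Lc_C$ for every $z>0$.

\subsection{Construction of the semigroup on $\Lc_C$}

We use the Lumer--Phillips theorem \cite{LP} in its usual form.

\begin{lemma}[{\cite[Chapter~1, Theorem~2.12]{EK}}]\label{LP}
Let $A$ be a densely defined linear operator in a Banach space. Suppose
that $A$ is dissipative, that is, $\|(\mu-A)u\|\geq\mu\|u\|$ for all
$\mu>0$ and $u\in D(A)$, and that $\mu-A$ has dense range for some
$\mu>0$. Then $A$ is closable and its closure generates a strongly
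continuous contraction semigroup.
\end{lemma}

Since \eqref{old} implies \eqref{small}, the next statement contains
\cite[Theorem~3.8]{FKKZ}.

\begin{theorem}\label{main}
Let
\begin{equation}\label{small}
z\leq Ce^{-CC_\phi}.
\end{equation}
Then $(\hat L,\Lc_{2C})$ is closable in $\Lc_C$, and its closure
generates a strongly continuous contraction semigroup $\hat T_t$ on
$\Lc_C$.
\end{theorem}

\begin{proof}
Condition \eqref{small} says that $q_C\leq1$. So \eqref{N} and
\eqref{est0} give, for $\mu>0$ and $G\in\Lc_{2C}$,
\[
\|(\mu-\hat L)G\|_C\geq\mu\|G\|_C+\|NG\|_C-\|L_1G\|_C\geq\mu\|G\|_C .
\]
Thus $\hat L$ is dissipative.

Now take $\mu:=1+CC_\phi$ and put $R:=(\mu+N)^{-1}$, $Q:=L_1R$. Both
operators map $\Lc_{2C}$ into itself, since
$\|QF\|_{2C}\leq q_{2C}\|NRF\|_{2C}\leq q_{2C}\|F\|_{2C}$ by
\eqref{est0}. (The size of $q_{2C}$ does not matter.) Let
$F\in\Lc_{2C}$. As $(\mu-\hat L)R=1-Q$, we have
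\begin{equation}\label{range}
(\mu-\hat L)\sum_{j=0}^{n-1}RQ^jF=F-Q^nF,\qquad n\geq1,
\end{equation}
and the sum belongs to $\Lc_{2C}$. By \eqref{N} and \eqref{est1},
\[
\|QF\|_C+\|NQF\|_C\leq
\Bigl\|N\,\frac{CC_\phi+N}{\mu+N}\,F\Bigr\|_C\leq\|NF\|_C .
\]
Applying this to $F,QF,Q^2F,\dots$ and adding, we get
\[
\sum_{n=1}^\infty\|Q^nF\|_C\leq\|NF\|_C<\infty .
\]
Hence $Q^nF\to0$ in $\Lc_C$, and by \eqref{range} $F$ lies in the
closure of the range of $\mu-\hat L$. Since $\Lc_{2C}$ is dense in
$\Lc_C$, this range is dense, and Lemma~\ref{LP} applies.
\end{proof}

\begin{remark}
The discrete-time and finite-volume approximations of $\hat T_t$ in
\cite[Corollary~3.9, Proposition~3.10]{FKKZ} are stated there under
\eqref{small} alone. Their proofs use the existence of $\hat T_t$ and
the fact that $\Lc_{2C}$ is a core for its generator.
Theorem~\ref{main} provides both under that hypothesis.
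\end{remark}

\subsection{Necessity of the condition on the activity}

This subsection is not needed for Theorem~\ref{main}. It shows that
\eqref{small} cannot be weakened for any admissible potential. For
$\phi=0$, an example to this effect is given in
\cite[Section~3.1]{FK}.

\begin{proposition}
If some extension of $(\hat L,\Lc_{2C})$ generates a strongly
continuous contraction semigroup $\hat T_t$ on $\Lc_C$, then
\eqref{small} holds.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\R^d$ be a ball of volume $v>0$, and let $G$ be the
indicator of the set $\{\{x\}\mid x\in\Lambda\}\subset\Gamma_0$. Then
$G\in\Lc_{2C}$, $NG=G$ and $\|G\|_C=Cv$. Only $\xi=\emptyset$
contributes to \eqref{L1}, so, with $f_x$ as in the proof of
Proposition~\ref{prop-est},
\[
(L_1G)(\eta)=(-1)^{|\eta|}\,z\int_\Lambda e_\lambda(f_x,\eta)\,dx .
\]
Therefore $|L_1G|\leq zv$ and, by \eqref{mean},
$\|L_1G\|_C=zve^{CC_\phi}$. For $t\in(0;1)$, considering separately the
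sets $\{G=1\}$ and $\{G=0\}$, we obtain the pointwise bound
\[
|G+t\hat LG|=|(1-t)G+tL_1G|\geq(1-t-2tzv)\,G+t|L_1G| .
\]
On the other hand, $\|G+t\hat LG\|_C=\|\hat T_tG\|_C+o(t)\leq Cv+o(t)$
as $t\downarrow0$. Integrating the pointwise bound, we find
\[
(1-t-2tzv)\,Cv+tzve^{CC_\phi}\leq Cv+o(t).
\]
Hence $ze^{CC_\phi}\leq C(1+2zv)$, and it remains to let
$v\downarrow0$.
\end{proof}

\end{document}
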